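\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{A short classification of surfaces \\ with $p_g=q=2$ and $K^2=8$ \\ whose Albanese map has degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

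\begin{abstract}
Polizzi, Rito and Roulleau proved that a minimal surface of general type with $p_g=q=2$, $K^2=8$ and Albanese map of degree $2$ is either one of Penegini's product-quotient surfaces or one of two complex-conjugate surfaces not uniformized by the bidisk. We give a short proof of this theorem. The two exceptional surfaces correspond to two tournaments on four vertices, and complex conjugation reverses the arrows.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{$2020$ Mathematics Subject Classification}: 14J29, 14J10}
\footnotetext{\textit{Keywords}: Irregular surfaces, Albanese map, double covers, semicharacters, tournaments}}

\setcounter{section}{-1}

\section{Introduction}

Among minimal surfaces of general type with $\chi(\OO_S)=1$, those with $p_g=q\geq 3$ are classified (\cite{Deb82}, \cite{HP02}, \cite{Pir02}), while for $p_g=q\leq 2$ the picture is incomplete; see \cite{BCP06} for background. When $K^2=8$, the classical examples are quotients of the bidisk $\HH\times\HH$, where $\HH$ is the upper half-plane. They include a family with $p_g=q=2$ due to Penegini \cite{Pe11}: the quotients of the square of a genus $3$ curve by a free action of $\ZZ/4\ZZ$ whose generator exchanges the factors.

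In \cite{PRR20}, Polizzi, Rito and Roulleau found two surfaces with $p_g=q=2$ and $K^2=8$ that are not bidisk quotients (for a recent example with $p_g=q=0$, see \cite{Sz26}). They start from Hirzebruch's configuration of four elliptic curves \cite{Hir84} and go through the fifteen \'etale double covers of the ambient abelian surface, to find those on which the configuration becomes $2$-divisible. They then compute its groups of holomorphic and of holomorphic or anti-holomorphic symmetries, of orders $48$ and $96$, and the permutations that these induce on the sixteen square roots. Finally they count orbits with \texttt{GAP}. One may ask:

\smallskip
\emph{Why are there exactly two such surfaces, and what distinguishes one from its conjugate?}
\smallskip

We answer this question, and the answer gives a short proof of the whole classification. The statement below is the union of Proposition \ref{prop:branch}, Theorem \ref{thm:I}, Proposition \ref{prop:unique}, Theorem \ref{thm:II} and Proposition \ref{prop:bidisk}.

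\begin{main}[\cite{PRR20}]
Let $S$ be a minimal surface of general type with $p_g=q=2$ and $K^2=8$, whose Albanese map $\alpha\colon S\to A$ is generically finite of degree $2$, with branch locus $D_A$. Then exactly one of the following holds, and each case occurs.
\begin{itemize}
\item[$\boldsymbol{(I)}$] $D_A$ is irreducible, $D_A^2=32$, and its only singularity is an ordinary sextuple point. The surfaces in this case are precisely those of Penegini's family.
\item[$\boldsymbol{(II)}$] $D_A=E_1+E_2+E_3+E_4$ is a sum of elliptic curves, any two of which meet transversally and exactly at the same two points $p_1,\,p_2$. Thus $D_A^2=24$, and the singularities of $D_A$ are two ordinary quadruple points. The surface $A$ is an \'etale double cover of $E'\times E'$, where $E'$ is the equianharmonic elliptic curve.

This case consists of exactly two isomorphism classes of surfaces, exchanged by complex conjugation. Neither has universal cover biholomorphic to $\HH\times\HH$.
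\end{itemize}
\end{main}

As in \cite{PRR20}, we speak of surfaces of \emph{type I} and of \emph{type II}. Our main observation is that, in type $II$, the lattice $H_1(A,\ZZ)$ has a canonical basis, up to order and a global sign. Each $E_k$ has two shortest periods $\pm e_k$, and the square root of $\OO_A(D_A)$ defining the cover selects one of them. In the basis $e_1,\dots,e_4$, the Chern class of this square root is a skew-symmetric matrix with entries $\pm1$ off the diagonal, that is, a tournament on the four curves. It consists of a $3$-cycle together with a \emph{source} for one surface, and of a $3$-cycle together with a \emph{sink} for the other. Compared with \cite{PRR20},
\begin{itemize}
\item the $2$-divisibility of $D_A$ and the number of surfaces are read off from this basis, and no symmetry group or orbit has to be computed;
\item the two cases come from a count of Euler numbers, which replaces Miyaoka's bound on rational curves \cite{Miy84} and the case analysis of singularities;
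\item the equality $q=2$ for the examples of type $II$ is proved directly, without the classification of surfaces with $p_g=q\geq 3$.
\end{itemize}

Several steps are taken from \cite{PRR20}, and are reproved here: the identification of the curve with a sextuple point, the passage to Hirzebruch's configuration, the use of semicharacters and of the Albanese map to compare double covers, and the final application of Liouville's theorem. Our proof that Hirzebruch's configuration is unique condenses the one of Di Cerbo and Stover \cite[Section 4]{DCS18}. The two tournaments are known in combinatorics as \emph{diamonds}, see \cite{BBLZ20}. The proof of the Main Theorem quotes only textbook facts.

Section \ref{sec:Alb} separates the two types, and Section \ref{sec:I} deals with type $I$. In Section \ref{sec:constr} we attach a surface of type $II$ to each diamond. In Section \ref{sec:class} we show that these two surfaces are distinct and that there are no others.

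\bigskip
\noindent\textbf{Notation and conventions.} Varieties are complex and projective, $\simeq$ is linear equivalence and $\chi_{\rm top}$ is the Euler number. We write $\overline{Y}$ for the complex conjugate of a variety $Y$.

If $D_B$ is a smooth curve on a smooth surface $B$, the double covers $\beta\colon Y\to B$ branched along $D_B$ correspond to the classes $L_B\in\mathrm{Pic}(B)$ with $2L_B\simeq D_B$. One has $\beta_*\OO_Y=\OO_B\oplus\OO_B(-L_B)$ and, by \cite[I.17 and V.22]{BHPV04},
\begin{equation}\label{eq:double}
\begin{aligned}
K_Y&=\beta^*(K_B+L_B), &\qquad \chi(\OO_Y)&=2\chi(\OO_B)+\tfrac12L_B(K_B+L_B),\\
p_g(Y)&=p_g(B)+h^0(K_B+L_B), &\chi_{\rm top}(Y)&=2\chi_{\rm top}(B)-\chi_{\rm top}(D_B).
\end{aligned}
\end{equation}
On an abelian surface every curve is nef and none is rational. A curve of geometric genus $1$ is a translate of a subtorus. Hence it is smooth, has self-intersection $0$, and is determined by one of its points and its tangent direction there.

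\section{The Albanese double cover}\label{sec:Alb}

Let $S$ be as in the Main Theorem. Since $S$ is minimal, the covering involution $\sigma$ of $\alpha$ is biregular, and we use the standard set-up for involutions (see for instance \cite{CCM07}). Let $\widehat S\to S$ be the blow-up of the $n$ isolated fixed points of $\sigma$, and let $\beta\colon\widehat S\to B$ be the quotient by $\sigma$. The surface $B$ is smooth, and so is the branch curve $D_B\simeq 2L_B$. The exceptional curves of $\widehat S$ map to disjoint $(-2)$-curves $N_1,\dots,N_n\subset D_B$.

The map $\alpha$ induces a birational morphism $\varphi\colon B\to A$, a composition of $r$ blow-ups, and $D_A=\varphi_*D_B$. If $\EE_1,\dots,\EE_r$ are the total transforms of the exceptional curves, then
\[
\EE_i\EE_j=-\delta_{ij},\qquad K_B=\sum\EE_i,\qquad L_B=\varphi^*L-\sum m_i\EE_i,
\]
where $m_i\in\ZZ$ and $2L\simeq D_A$. By \eqref{eq:double} we have $2=L^2-\sum m_i(m_i-1)$ and $8-n=2L^2-2\sum(m_i-1)^2$, that is,
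\begin{equation}\label{eq:num}
D_A^2=8+4\sum m_i(m_i-1),\qquad n+2\sum(m_i-1)=4.
\end{equation}

\begin{lemma}\label{lem:n}
We have $\widehat S=S$, $\ \sum(m_i-1)=2$ and $r\in\{1,\,2\}$.
\end{lemma}
\begin{proof}
Each $N_s$ is contracted by $\varphi$ and satisfies $N_s^2=-2$, $K_BN_s=0$. So $N_s=\EE_i-\EE_j$ for some $i\neq j$, and these $n$ pairs of indices are disjoint because the $N_s$ are orthogonal. Hence, setting $N=\sum N_s$, we have $N\EE_i\in\{0,\pm1\}$ for all $i$, and $N\EE_i=1$ for $n$ values of $i$.

The $\mathbb Q$-divisor $K_B+L_B-\frac12N$ is nef, since it has the same pull-back to $\widehat S$ as $K_S$. Intersecting with $\EE_i$ gives $m_i-1\geq\frac12N\EE_i$. Thus the integers $m_i-1$ are non-negative, and at least $n$ of them are positive. By \eqref{eq:num}, $n$ is even and $3n\leq4$. So $n=0$ and $\sum(m_i-1)=2$; in particular $r\geq1$.

Finally, Noether's formula gives $\chi_{\rm top}(S)=4$, so $b_2(S)=10$ and $4+r=h^{1,1}(B)\leq h^{1,1}(S)=6$.
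\end{proof}

\begin{proposition}\label{prop:branch}
One of the following holds$:$
\begin{itemize}
\item[$\boldsymbol{(I)}$] $D_A$ is irreducible of geometric genus $2$, $D_A^2=32$, and its only singularity is a sextuple point$;$
\item[$\boldsymbol{(II)}$] $D_A$ is a sum of four elliptic curves, any two of which meet transversally and exactly at the same two points $p_1,\,p_2$, and $D_A^2=24$.
\end{itemize}
In both cases $B$ is the blow-up of $A$ at the singular points of $D_A$, and $D_B$ is the strict transform of $D_A$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a component of $D_B$. Then $\beta^*\Gamma=2R$ with $R\cong\Gamma$, and $\Gamma^2=2R^2$. If $\Gamma$ were rational, it would be $\varphi$-exceptional, and $r\leq2$ would force $\Gamma^2=-2$. Then $R$ would be a $(-1)$-curve on the minimal surface $S$. So $g(\Gamma)\geq1$, and $D_B$ is the strict transform of $D_A$.

If $g(\Gamma)=1$, then $\varphi(\Gamma)$ is smooth with self-intersection $0$, so $\Gamma\EE_i\in\{0,\,1\}$ and $\Gamma^2=-\sum\Gamma\EE_i$. On the other hand $R^2=-K_SR<0$, because $K_S$ has positive degree on every non-rational curve. So $\Gamma^2\leq-2$, and
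\begin{equation}\label{eq:ell}
g(\Gamma)=1\quad\Longrightarrow\quad r=2\ \text{ and }\ \Gamma\EE_1=\Gamma\EE_2=1.
\end{equation}
Since $\chi_{\rm top}(S)=4$ and $\chi_{\rm top}(B)=r$, the last formula in \eqref{eq:double} reads
\[
\sum_{\Gamma\subset D_B}\big(g(\Gamma)-1\big)=2-r.
\]
If $r=1$, this and \eqref{eq:ell} show that $D_B$ is irreducible of genus $2$. Moreover $D_B\EE_1=2m_1=6$, and we are in case $(I)$.

If $r=2$, all components are elliptic. By \eqref{eq:ell} their number is $D_B\EE_i=2m_i$ for both $i=1$ and $i=2$, so $m_1=m_2=2$ and there are four of them. Their images pass through both centres of $\varphi$, and meet nowhere else because $D_B$ is smooth. Distinct elliptic curves in $A$ are never tangent, so the two centres are not infinitely near, and we are in case $(II)$. The values of $D_A^2$ follow from \eqref{eq:num}.
\end{proof}

\begin{remark}\label{rem:alb}
If a surface of general type with $q=2$ has a morphism of degree $2$ onto an abelian surface, this morphism is its Albanese map. Indeed, it factors through the Albanese map, which cannot be birational, so the remaining isogeny has degree $1$.
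\end{remark}

\section{Surfaces of type $I$}\label{sec:I}

\subsection{Double covers of the symmetric square}

Let $C$ be a curve of genus $2$ and $\Delta\subset\Sym^2(C)$ the diagonal. Recall that the map $\Sym^2(C)\to J(C)$, $x+y\mapsto[x+y-K_C]$, is the blow-up of the origin.

Penegini's surfaces are the quotients $(C'\times C')/\langle\gamma\rangle$, where $g(C')=3$ and $\gamma$ exchanges the factors and generates a free action of $\ZZ/4\ZZ$. After reparametrizing the second factor, we can write
\[
\gamma(x,\,y)=(y,\,\iota x),\qquad\text{so that}\quad\gamma^2=(\iota,\,\iota).
\]
The conditions on $\gamma$ then say exactly that $\iota$ is an involution without fixed points. So these surfaces are attached to the connected \'etale double covers $C'\to C=C'/\iota$ of curves of genus $2$.

\begin{proposition}\label{prop:sym}
The double covers of $\Sym^2(C)$ branched along $\Delta$ are $C\times C$ and the surfaces $(C'\times C')/\langle\gamma\rangle$ attached to the fifteen covers $C'\to C$. The latter are surfaces of type $I$.
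\end{proposition}
\begin{proof}
All these double covers are obtained from $C\times C$ by twisting its square root of $\OO(\Delta)$ by a $2$-torsion class $\tau\in H^1(\Sym^2(C),\ZZ/2\ZZ)$. Restriction to a curve $x_0+C$ identifies this group with $H^1(C,\ZZ/2\ZZ)$. Take $\tau\neq0$ and let $C'\to C$ be the corresponding cover.

The exchange of factors $s$ and the involution $(1,\iota)$ generate a dihedral group of order $8$ acting on $C'\times C'$, with quotient $\Sym^2(C)$. Its three subgroups of index $2$,
\[
\langle(\iota,1),\,(1,\iota)\rangle,\qquad\langle s,\,\gamma^2\rangle,\qquad\langle\gamma\rangle,
\]
give the three intermediate double covers of a $(\ZZ/2\ZZ)^2$-cover of $\Sym^2(C)$. The first is $C\times C$. The second is \'etale, because $s$ and $s\gamma^2$ are the only non-trivial elements with fixed points. Its class is $\tau$: if $x_0'\in C'$ lies over $x_0$, the map $y\mapsto[(x_0',y)]$ identifies $C'\to C$ with its restriction to $x_0+C$. Hence the third, $(C'\times C')/\langle\gamma\rangle$, is the twist of the first by $\tau$.

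As a free quotient of $C'\times C'$, this surface has ample canonical class, $\chi=1$ and $K^2=8$. The $\gamma$-invariant $1$-forms are the $\mathrm{pr}_1^*\theta+\mathrm{pr}_2^*\theta$ with $\iota^*\theta=\theta$, so $p_g=q=2$. By Remark \ref{rem:alb} the map to $J(C)$ is the Albanese map, and its branch locus is irreducible.
\end{proof}

\subsection{The classification}

The following argument is a shortened form of the one in \cite[Section 2.2]{PRR20}.

\begin{theorem}\label{thm:I}
The surfaces of type $I$ are exactly Penegini's surfaces, and the sextuple point of $D_A$ is ordinary.
\end{theorem}
\begin{proof}
Let $S$ be of type $I$, take the sextuple point as the origin of $A$, and set $C=D_B$. The irreducible curves $D_A$ and $-D_A$ are homologous and have a sextuple point in common. Since $D_A^2=32<36$, they coincide. So $-1$ lifts to an involution of $B$ that fixes $\EE_1$ pointwise and acts non-trivially on $C$. At a point of $C\cap\EE_1$ it acts by $-1$ on the tangent line of $C$ and by $+1$ on that of $\EE_1$. Hence $C$ meets $\EE_1$ transversally, at six points $w_1,\dots,w_6$, and the singularity is ordinary.

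An involution of $C$ with six fixed points is the hyperelliptic one. So the $w_i$ are the Weierstrass points, and the classes $[w_i-w_1]$ generate $J(C)[2]$. Let $\eta\colon J(C)\to A$ be the homomorphism with $\eta([x-w_1])=\varphi(x)$ for $x\in C$. It kills $J(C)[2]$, and it is an isogeny because its image contains $D_A$. If $d$ is its degree, $\eta^*D_A$ is a sum of $d$ translates of the theta divisor, so $32d=2d^2$ and $d=16$.

Thus $\ker\eta=J(C)[2]$, and we may identify $A$ with $J(C)$ so that $\eta$ is multiplication by $2$. Then $D_A=\{[2x-K_C] : x\in C\}$, whence $(B,\,D_B)=(\Sym^2(C),\,\Delta)$. Since $q(C\times C)=4$, Proposition \ref{prop:sym} completes the proof.
\end{proof}

\section{Surfaces of type $II$: construction}\label{sec:constr}

\subsection{Line bundles and semicharacters}

Let $V/\Lambda$ be a complex torus, with complex structure $J$. By the Appell--Humbert theorem \cite[Theorem 2.2.3]{BL04}, its line bundles $\LL(\omega,\,\psi)$ correspond bijectively to the pairs formed by a $J$-invariant alternating form $\omega$ on $V$, integral on $\Lambda$, and a \emph{semicharacter} $\psi\colon\Lambda\to U(1)$, that is, a map with
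\[
\psi(\lambda+\mu)=(-1)^{\omega(\lambda,\,\mu)}\psi(\lambda)\psi(\mu).
\]
The values of $\psi$ on a basis of $\Lambda$ can be chosen freely and determine $\psi$, and $\psi(-\lambda)=\overline{\psi(\lambda)}$. Tensor products add the forms and multiply the semicharacters, and homomorphisms pull back both. We also need three standard facts.
\begin{itemize}
\item[$\boldsymbol{(a)}$] Translation by $v\in V$ pulls $\LL(\omega,\,\psi)$ back to $\LL(\omega,\,\psi\,e^{2\pi\sqrt{-1}\,\omega(v,\,\cdot)})$, see \cite[Lemma 2.3.2]{BL04}.
\item[$\boldsymbol{(b)}$] The conjugate of $\LL(\omega,\,\psi)$, on the torus with complex structure $-J$, is $\LL(-\omega,\,\overline\psi)$. This is seen by conjugating the factor of automorphy.
\item[$\boldsymbol{(c)}$] If $\LL(\omega,\,\psi)$ is the bundle $\OO(0)$ on an elliptic curve, then $\omega$ is unimodular, $\omega(Jv,\,v)>0$ for $v\neq0$, and $\psi=-1$ on all primitive vectors, see \cite[Proposition 4.7.2]{BL04}.
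\end{itemize}

\subsection{The two diamonds}

Let $\MM$ be the set of skew-symmetric $4\times4$ matrices $M$ with entries $\pm1$ off the diagonal and with orthogonal columns, so that $M^2=-3I$. It is stable under $M\mapsto-M$ and under conjugation by signed permutation matrices, and it contains
\[
M_0=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}.
\]
Draw an arrow $i\to j$ when $M_{ij}=1$. Then $M_0$ is a $3$-cycle together with a source, and $-M_0$ is a $3$-cycle together with a sink. The next lemma is well known, compare \cite{BBLZ20}.

\begin{lemma}\label{lem:diamond}
Every $M\in\MM$ is conjugate by a permutation matrix to exactly one of $M_0$ and $-M_0$.
\end{lemma}
\begin{proof}
The row sums of $M$ are odd and add up to $0$. Their squares add up to $12$, because $M/\sqrt3$ is orthogonal. So, up to order, they are $\pm(3,-1,-1,-1)$, and the sign is invariant under permutations. By symmetry we may assume that they are $(3,-1,-1,-1)$. Then the first row is $(0,1,1,1)$ and the lower $3\times3$ block has zero row sums. Hence $M=M_0$, possibly after exchanging the last two indices.
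\end{proof}

\subsection{The abelian surface of a diamond}

Fix $M\in\MM$ and let $e_1,\dots,e_4$ be the standard basis of $\ZZ^4$. We set
\[
A_M:=\RR^4/\ZZ^4,\quad\text{with complex structure }J=M/\sqrt3,\qquad a:=\big(\tfrac12,\tfrac12,\tfrac12,\tfrac12\big).
\]
If $i,j,k$ are distinct, then $e_i,\,e_j,\,e_k,\,Me_k$ is a basis of $\ZZ^4$, because the remaining coordinate of $Me_k$ is $\pm1$. So the complex line through $e_k$ meets $\ZZ^4$ in $\ZZ e_k\oplus\ZZ Me_k$, and it projects to the elliptic curve
\[
E_k=\{x\in A_M\;:\;M_{ik}\,x_i\in\RR/\ZZ\text{ is the same for all }i\neq k\}.
\]
Put $D_M:=E_1+E_2+E_3+E_4$, and let $\omega_M$ be the alternating form with $\omega_M(e_i,\,e_j)=M_{ij}$. It is a polarization, since it is $J$-invariant and $\omega_M(Jv,\,v)=\sqrt3\,|v|^2$.

\begin{proposition}\label{prop:model}
Any two of the curves $E_k$ meet transversally, exactly at $0$ and $a$. The divisor $D_M$ is $2$-divisible, and the square roots of $\OO(D_M)$ are the sixteen bundles
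\[
\LL(\omega_M,\,\psi)\qquad\text{with}\quad\psi(e_1),\dots,\psi(e_4)\in\{\pm\sqrt{-1}\}.
\]
\end{proposition}
\begin{proof}
Let $\{i,j,k,l\}=\{1,2,3,4\}$. Clearly $0,\,a\in E_k$. If $x\in E_k\cap E_l$, then every coordinate of $x$ is $\pm x_i$, and $x_j=M_{ik}M_{jk}\,x_i=M_{il}M_{jl}\,x_i$. The last two signs are opposite, because the columns $k$ and $l$ are orthogonal. So $2x_i=0$ and $x\in\{0,\,a\}$. Transversality is automatic.

The bundle $\OO(E_k)=\LL(\omega_k,\,\chi_k)$ is the pull-back of $\OO(0)$ from the elliptic curve $A_M/E_k$, whose lattice has basis $e_i,\,e_j$. By $(c)$,
\[
\omega_k(e_k,\,\cdot)=0,\qquad\omega_k(e_i,\,e_j)=\pm1,\qquad\chi_k(e_k)=1,\qquad\chi_k(e_i)=-1,
\]
and
\[
0<\omega_k(Me_j,\,e_j)=M_{ij}\,\omega_k(e_i,\,e_j)+M_{lj}\,\omega_k(e_l,\,e_j).
\]
Both summands are $\pm1$, so both are $1$, and $\omega_k(e_i,\,e_j)=M_{ij}$. Now let $k$ vary. Two values of $k$ avoid a given pair of indices, and three avoid a given index. Hence $\OO(D_M)=\LL(2\omega_M,\,\chi)$ with $\chi(e_i)=-1$ for all $i$, and the square roots are as stated.
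\end{proof}

\subsection{The double covers}

\begin{definition}
Let $\varphi\colon B\to A_M$ be the blow-up of $0$ and $a$. For a square root $L$ of $\OO(D_M)$, let $\beta\colon S(M,\,L)\to B$ be the double cover branched along the strict transform of $D_M$ and defined by $L_B=\varphi^*L-2\EE_1-2\EE_2$. Let $L_M$ be the square root with $\psi(e_i)=\sqrt{-1}$ for all $i$. We set
\[
S_M:=S(M,\,L_M),\qquad S_+:=S_{M_0},\qquad S_-:=S_{-M_0}.
\]
\end{definition}

\begin{lemma}\label{lem:two}
Every $S(M,\,L)$ is isomorphic to $S_+$ or to $S_-$, and $\overline{S_+}\cong S_-$.
\end{lemma}
\begin{proof}
A signed permutation matrix $P$ defines an isomorphism $A_{M'}\to A_M$ taking $D_{M'}$ to $D_M$, where $M'=P^{-1}MP$. So we are free to change the signs and the order of the $e_i$. Write $L=\LL(\omega_M,\,\psi)$. Since $\psi(-e_i)=-\psi(e_i)$, we can choose the signs so that $\psi(e_i)=\sqrt{-1}$ for all $i$. By Lemma \ref{lem:diamond}, we can then choose the order so that the matrix is $\pm M_0$. This proves the first claim.

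The conjugate of the pair $(A_M,\,D_M)$ is $(A_{-M},\,D_{-M})$, and by $(b)$ the conjugate of $L_M$ is $(-1)^*L_{-M}$. Hence $\overline{S_M}\cong S_{-M}$.
\end{proof}

\begin{proposition}\label{prop:exist}
The surfaces $S_\pm$ are minimal of general type with $p_g=q=2$ and $K^2=8$. Their Albanese map is $\varphi\circ\beta$, and they are of type $II$.
\end{proposition}
\begin{proof}
Let $S=S(M,\,L)$. We have $L^2=6$ and $LE_k=3$, so \eqref{eq:double} gives $\chi(\OO_S)=1$ and $K_S^2=8$. The class $K_S$ is the sum of $\beta^*\EE_1$, $\beta^*\EE_2$ and the four ramification curves. These six curves are elliptic, so $K_S$ has non-negative degree on every rational curve. Therefore $S$ is minimal of general type, and $p_g(S)=q(S)\geq q(A_M)=2$.

By Lemma \ref{lem:two} all the surfaces $S(M,\,L)$ are diffeomorphic, so they have the same irregularity. In view of Remark \ref{rem:alb}, it is thus enough to find \emph{one} $L$ with $p_g(S)\leq2$. The sections of $K_B+L_B$ are the sections of $L$ vanishing at $0$ and $a$. On $E_1$ they restrict to sections of a line bundle of degree $3-2=1$, so
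\[
p_g(S)=1+h^0(K_B+L_B)\leq2+h^0(L-E_1).
\]
Suppose that $L-E_1\simeq F$ with $F$ effective. Since $F\neq0$ and $F^2=0$, the divisor $F$ is a sum of translates of an elliptic curve $F_0$. Choose a $2$-torsion line bundle $\tau$ whose character is non-trivial on the lattice of $F_0$. On a general translate of $F_0$, the bundle $\OO(F)\otimes\tau$ is non-trivial of degree $0$, so it has no non-zero sections on $A_M$. Hence, replacing $L$ by $L\otimes\tau$ if necessary, we have $h^0(L-E_1)=0$.
\end{proof}

\section{Surfaces of type $II$: classification}\label{sec:class}

\subsection{The uniqueness of the pair $(A,\,D_A)$}

Let $\zeta=e^{\pi\sqrt{-1}/3}$, so that $E'=\CC/\ZZ[\zeta]$ is the equianharmonic curve.

\begin{proposition}\label{prop:unique}
Up to isomorphism, there is only one pair $(A,\,D_A)$ consisting of an abelian surface and a sum of four elliptic curves $E_k$, any two of which meet exactly at the same two points. The surface $A$ is an \'etale double cover of $E'\times E'$.
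\end{proposition}
\begin{proof}
Take one of the two points as the origin. Then the $E_k$ are subgroups, and so is their intersection $\{0,\,p\}$. In $A'=A/\{0,\,p\}$ their images $E_k'$ meet pairwise only at the origin. Hence $A'=E_1'\times E_2'$, and $E_3'$, $E_4'$ are graphs of isomorphisms $E_1'\to E_2'$. Identify the factors so that $E_3'$ is the diagonal. Then $E_4'$ is the graph of an automorphism $u$ such that $u-1$ is also an automorphism. As complex numbers $|u|=|u-1|=1$, so $u=\zeta^{\pm1}$, and after exchanging the factors if necessary, $u=\zeta$. Thus $A'=E'\times E'$, and the lattices $\Lambda_k'$ of the $E_k'$ are spanned over $\ZZ[\zeta]$ by
\begin{equation}\label{eq:lines}
(1,\,0),\qquad(0,\,1),\qquad(1,\,1),\qquad(1,\,\zeta).
\end{equation}

The divisor $D_A$ is the preimage of $\sum E_k'$, so the pair $(A,\,D_A)$ is determined by the lattice $\Lambda$ of $A$, which has index $2$ in $\Lambda'=\ZZ[\zeta]^2$. Since each $E_k\to E_k'$ has degree $2$, the lattice $\Lambda$ contains none of the $\Lambda_k'$.

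Consider the $\FF_2$-hyperplane $H=\Lambda/2\Lambda'$ of $\Lambda'/2\Lambda'=\FF_4^{\,2}$. It contains an $\FF_4$-line $\ell$, namely the one spanned by a non-zero vector of $H\cap\zeta^{-1}H$. There are five lines in $\FF_4^{\,2}$ and the four given by \eqref{eq:lines} are excluded, so $\ell$ is the fifth. Now $H$ is determined by the non-zero element of $H/\ell\subset\FF_4^{\,2}/\ell\cong\FF_4$. The three possibilities are permuted transitively by multiplication by $\zeta$, which is an automorphism of $A'$ preserving every $E_k'$.
\end{proof}

\subsection{The two surfaces and their universal covers}

\begin{theorem}\label{thm:II}
Every surface of type $II$ is isomorphic to exactly one of the two complex-conjugate surfaces $S_+$ and $S_-$.
\end{theorem}
\begin{proof}
If $S$ is of type $II$, then $(A,\,D_A)\cong(A_{M_0},\,D_{M_0})$ by Propositions \ref{prop:model} and \ref{prop:unique}. By Proposition \ref{prop:branch}, $S$ is one of the surfaces $S(M_0,\,L)$, so $S\cong S_\pm$ by Lemma \ref{lem:two}. By Lemma \ref{lem:diamond}, it remains to show that if $S_{M'}\cong S_M$, then $M'$ and $M$ are conjugate by a permutation matrix.

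An isomorphism $S_{M'}\to S_M$ induces an isomorphism of varieties $f\colon A_{M'}\to A_M$ compatible with the Albanese maps. It takes $D_{M'}$ to $D_M$, so $f(0)\in\{0,\,a\}$. It also satisfies $f^*L_M\cong L_{M'}$, because $L_M^{-1}=\det\alpha_*\OO_{S_M}$.

The involution $\rho(x)=a-x$ of $A_M$ preserves $D_M$ and exchanges $0$ and $a$. It preserves $L_M$ as well. Indeed, $-1$ changes the sign of every $\psi(e_i)$, and by $(a)$ so does the translation by $a$, since $2\omega_M(a,\,e_i)=\sum_jM_{ji}$ is odd. Composing with $\rho$ if necessary, we may therefore assume that $f$ is given by a matrix $P\in\mathrm{GL}(4,\ZZ)$ with $PM'=MP$.

Each lattice $\ZZ e_k\oplus\ZZ M'e_k$ is mapped by $P$ onto some $\ZZ e_l\oplus\ZZ Me_l$. This map comes from a $\CC$-linear map of complex lines, so it is a similarity and takes shortest vectors to shortest vectors. As $|s\,e_l+t\,Me_l|^2=s^2+3t^2$, and likewise for $M'$, we get $Pe_k=\pm e_l$. The sign is $+$, because the semicharacter of $L_M$ must take the value $\sqrt{-1}$ at $Pe_k$. So $P$ is a permutation matrix.
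\end{proof}

\begin{proposition}\label{prop:bidisk}
The universal cover of $S_\pm$ is not biholomorphic to $\HH\times\HH$.
\end{proposition}
\begin{proof}
The elliptic curve $\beta^*\EE_1$ gives a non-constant holomorphic map $\CC\to S_\pm$, which lifts to the universal cover. By Liouville's theorem, every holomorphic map $\CC\to\HH\times\HH$ is constant.
\end{proof}

This completes the proof of the Main Theorem.

\subsection{Concluding remarks}

\begin{remark}
The global rigidity of $S_\pm$ follows from the Main Theorem as in \cite{PRR20}. The hypotheses of the theorem are preserved by deformation. By \cite[Theorem 3.4]{Ca00}, so is the property of being a free quotient of a product of two curves of genus at least $2$, which holds in type $I$ and fails in type $II$. So the connected component of $S_\pm$ in the quasi-projective moduli space of \cite{Gi77} is finite, hence a point.
\end{remark}

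\begin{remark}
The proof of Theorem \ref{thm:II} also gives $\mathrm{Aut}(S_\pm)\cong\ZZ/12\ZZ$. It shows that the quotient of $\mathrm{Aut}(S_\pm)$ by the central involution $\sigma$ is cyclic of order $6$, generated by $\rho$ and by the rotation of the $3$-cycle. So $\mathrm{Aut}(S_\pm)$ is abelian of order $12$. A point $y\in E_1$ with $2y=a$ is a smooth point of the branch curve fixed by $\rho$. Near $y$ the cover has an equation $z^2=w$ with $\rho^*w=-w$, so the lifts of $\rho$ have order $4$.
\end{remark}

\begin{remark}
If $\ZZ^4$ is identified with the ring of Lipschitz quaternions, then $-M_0$ is left multiplication by $\mathbf i+\mathbf j+\mathbf k$, and the $E_k$ come from the complex lines through $1,\,\mathbf i,\,\mathbf j,\,\mathbf k$. Quaternionic descriptions of complex $2$-tori are classical, see \cite{Fu88}. Similarly, the sign changes in Lemma \ref{lem:two} are the \emph{switchings} of tournaments studied in \cite{BC00}.
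\end{remark}

\begin{thebibliography}{BHPV04}

\bibitem[BC00]{BC00} L. Babai, P. J. Cameron, \emph{Automorphisms and enumeration of switching classes of tournaments}, Electron. J. Combin. \textbf{7} (2000), R38.

\bibitem[BHPV04]{BHPV04} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BCP06]{BCP06} I. Bauer, F. Catanese, R. Pignatelli, \emph{Complex surfaces of general type: some recent progress}, in: Global aspects of complex geometry, Springer, 2006, 1--58.

\bibitem[BBLZ20]{BBLZ20} W. Belkouche, A. Boussa\"iri, S. Lakhlifi, M. Zaidi, \emph{Matricial characterization of tournaments with maximum number of diamonds}, Discrete Math. \textbf{343} (2020), 111699.

\bibitem[BL04]{BL04} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[CCM07]{CCM07} A. Calabri, C. Ciliberto, M. Mendes Lopes, \emph{Numerical Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1605--1632.

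\bibitem[Ca00]{Ca00} F. Catanese, \emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. \textbf{122} (2000), 1--44.

\bibitem[Deb82]{Deb82} O. Debarre, \emph{In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, with an appendix by A. Beauville, Bull. Soc. Math. France \textbf{110} (1982), 319--346.

\bibitem[DCS18]{DCS18} L. F. Di Cerbo, M. Stover, \emph{Classification and arithmeticity of toroidal compactifications with $3\overline c_2=\overline c_1^{\,2}=3$}, Geom. Topol. \textbf{22} (2018), 2465--2510; arXiv:1505.01414.

\bibitem[Fu88]{Fu88} A. Fujiki, \emph{Finite automorphism groups of complex tori of dimension two}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 1--97.

\bibitem[Gi77]{Gi77} D. Gieseker, \emph{Global moduli for surfaces of general type}, Invent. Math. \textbf{43} (1977), 233--282.

\bibitem[HP02]{HP02} C. D. Hacon, R. Pardini, \emph{Surfaces with $p_g=q=3$}, Trans. Amer. Math. Soc. \textbf{354} (2002), 2631--2638.

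\bibitem[Hir84]{Hir84} F. Hirzebruch, \emph{Chern numbers of algebraic surfaces: an example}, Math. Ann. \textbf{266} (1984), 351--356.

\bibitem[Miy84]{Miy84} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem[Pe11]{Pe11} M. Penegini, \emph{The classification of isotrivially fibred surfaces with $p_g=q=2$}, with an appendix by S. Rollenske, Collect. Math. \textbf{62} (2011), 239--274.

\bibitem[Pir02]{Pir02} G. P. Pirola, \emph{Surfaces with $p_g=q=3$}, Manuscripta Math. \textbf{108} (2002), 163--170.

\bibitem[PRR20]{PRR20} F. Polizzi, C. Rito, X. Roulleau, \emph{A pair of rigid surfaces with $p_g=q=2$ and $K^2=8$ whose universal cover is not the bidisk}, Int. Math. Res. Not. IMRN (2020), no. 11, 3453--3493; arXiv:1703.10646.

\bibitem[Sz26]{Sz26} Z. Szab\'o, \emph{A fake quadric that is not a bidisk quotient}, arXiv:2611.33669.

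\end{thebibliography}

\end{document}
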